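\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}[lemma]{Problem}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\proofend}{\hfill$\Box$\bigskip}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\def\proof{\paragraph{Proof.}}

\begin{document}

\title{Non-integrability of skew pentagram maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a dichotomy for pentagram maps defined by intersecting two diagonal subspaces of complementary dimensions in $\PP^d$. Such a map either is one of the integrable bi-diagonal maps, or has no rational first integrals on twisted $n$-gons except the monodromy, for every large prime $n$. The second alternative also holds for almost all skew pentagram maps in each dimension. For skew maps in 2D this proves the non-integrability conjecture of Khesin and Soloviev. We also prove Weinreich's conjecture that all truly skew maps in 2D have dynamical degree~$4$.
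\end{abstract}


\section*{Introduction}

The pentagram map of Schwartz \cite{Schwartz} intersects the shortest diagonals of a plane polygon, and it is completely integrable \cite{OST,FS}. Khesin and Soloviev \cite{KSa,KS} found an integrable analogue in $\PP^d$ whose continuous limit is the $(2,d+1)$-KdV flow. Mar\'\i{} Beffa \cite{Beffa} obtained the same limit by intersecting a diagonal line with various diagonal hyperplanes. Since many constructions share one integrable limit, one would like to know which of them are integrable themselves.

Izosimov and Khesin \cite{IK} proved integrability when one intersects two diagonal subspaces whose vertices form arithmetic progressions with the same difference. These bi-diagonal maps unified the earlier examples. In the opposite direction, Khesin and Soloviev \cite{KSn} introduced {\it skew} pentagram maps, which intersect diagonals of different shapes. On numerical evidence they conjectured that such a map can be integrable only if it is equivalent to a map $T_{I,J}$, which intersects translates of one diagonal hyperplane, and they asked for a direct proof of non-integrability.

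The closest earlier work is that of Weinreich \cite{W}, in 2D. He showed that one skew map has dynamical degree $4$ and no invariant fibration on a surface of symmetric octagons. He deduced that a positive proportion of skew maps have dynamical degree $4$ on infinite polygons, and conjectured this whenever the two diagonals have different lengths.

Here we prove the converse to the Izosimov--Khesin theorem in every dimension, in a strong form. Every other map defined by two diagonals has no rational first integrals at all beyond the monodromy, on twisted $n$-gons for large prime $n$ (Theorem~\ref{thm:two}). The same is true for almost all maps defined by $d$ hyperplanes (Theorem~\ref{thm:most}). Both results come from one criterion, which shows that the multipliers of the map at certain fixed points are multiplicatively independent. The conjecture for arbitrary skew maps with three or more diagonals remains open.

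We begin with the plane, where the answer covers all skew maps and where we also prove Weinreich's conjecture. We work over $\C$. Real rational integrals can be complexified, so they are excluded as well.


\section{Skew pentagram maps in 2D}

\begin{definition}
{\rm
Let $A=\{a,a+p\}$ and $B=\{b,b+q\}$ be disjoint pairs of integers, $0<p\le q$. The {\it skew pentagram map} sends a polygon $(v_k)_{k\in\Z}$ in $\PP^2$ to the polygon
$$
Tv_k=(v_{k+a},v_{k+a+p})\cap(v_{k+b},v_{k+b+q}).
$$
It is {\it truly skew} if $p\ne q$. The homogeneous coordinates of $T^tv_0$ can be written as three polynomials in the coordinates of the vertices with no common factor. Their total degree is denoted by $\deg T^t$.
}
\end{definition}

For $p=q$ the map is of type $T_{I,J}$ and is integrable \cite{IK}, and its dynamical degree $\lim(\deg T^t)^{1/t}$ equals $1$ \cite{W}. For $p\ne q$ the absence of integrals is the case $d=2$ of Theorem~\ref{thm:two} below. The degrees are as follows.

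\begin{theorem}\label{thm:degree}
Every truly skew pentagram map in 2D has $\deg T^t=4^t$ for all $t\ge 0$.
\end{theorem}

The proof uses the language of self-stresses from rigidity theory. By a hypersurface we mean the zero set of a multihomogeneous polynomial in finitely many vertices.

\begin{lemma}\label{lem:stress}
Let $p<q$, and let $v$ be a generic point of an irreducible hypersurface. Then, for every finite $K\subset\Z$, the map $v\mapsto(Tv_k)_{k\in K}$ is a submersion at $v$.
\end{lemma}

\proof
The vertices of $v$ are distinct and at most one triple of them is collinear, so $T$ is regular at $v$. Denote the index set of this triple, if it exists, by $S$.

Call the pairs $k+A$ and $k+B$ {\it edges}, and say that these two edges are {\it partners}. Since $p\ne q$, every edge has a unique partner. Lift all points to vectors. For an edge $e=\{i,j\}$ equal to $k+A$ or $k+B$, let $L_e$ be a covector defining the line $(v_i,v_j)$, and write $Tv_k=c_{e,i}v_i+c_{e,j}v_j$. Then
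$$
L_e(d\,Tv_k)=c_{e,i}L_e(dv_i)+c_{e,j}L_e(dv_j).
$$
The covectors of two partners form a basis of the cotangent space at $Tv_k$. So if the lemma fails, there is a nonzero finitely supported family of numbers $s_e$ with
\begin{equation}\label{eq:stress}
\sum_{e\ni j}s_e\,c_{e,j}\,L_e=0\qquad\text{for all } j\in\Z.
\end{equation}
Call $e$ {\it loaded} if $s_e\ne0$. Call $e=\{i,j\}$ {\it dead at $j$} if $c_{e,j}=0$, and {\it live at $j$} otherwise. If $e$ is dead at $j$, then it is live at $i$, and $S$ consists of $i$ and the partner of $e$. In particular $j\notin S$.

{\it Step 1: $S$ exists and has diameter at most $q$.} Apply \eqref{eq:stress} at the smallest endpoint $j$ of a loaded edge. Either $S=\{j,j+p,j+q\}$, or some edge is dead at its left end. The same alternative, reflected, holds at the largest endpoint. So it suffices to consider the case where one edge is dead at its left end and another at its right end. Then two different three-element subsets of $A\cup B$ are translates of $S$. This forces $A\cup B$ to be an arithmetic progression, with difference $h$ say, and $S$ has diameter $2h$. Since $q>p\ge h$, we have $q\ge2h$.

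{\it Step 2: loaded edges are live only at points of $S$.} Let $V$ be the set of indices at which some loaded edge is live, and let $j\in V\setminus S$. The lines of the edges at $j$ are pairwise distinct, so by \eqref{eq:stress} at least three of these edges are loaded. They are live at their other ends, because $j\notin S$. Hence $V$ has points on both sides of $j$, at distance at least $p+q$ from each other. It follows that the two extreme points of $V$ lie in $S$, and that the existence of $j$ contradicts Step~1.

{\it Step 3: $q=2p$ and the loaded edges form a triangle.} A loaded edge not contained in $S$ is dead at one end. Its other end is a point $i\in S$, and its partner is $S\setminus\{i\}$. So there is at most one such edge at $i$. Its line differs from the line of $S$, which is the line of all other loaded edges at $i$. This contradicts \eqref{eq:stress}. Thus all loaded edges lie in $S$, and they are live at both ends. By \eqref{eq:stress} no index belongs to exactly one of them, so they form a triangle. After shifting indices, $S=\{0,p,2p\}$ and $B=\{0,2p\}$.

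{\it Step 4.} The three loaded edges carry three vertices of $Tv$, all on the line of $S$. The three equations \eqref{eq:stress} determine the vertex on the edge $\{0,2p\}$ from the other two. This must hold at generic points of our hypersurface, which is the locus where $v_0,v_p,v_{2p}$ are collinear.

The partner $\{a,a+p\}$ of $\{0,2p\}$ is disjoint from $S$. The partners of the two short edges are $\{-a,2p-a\}$ and $\{p-a,3p-a\}$, and at most one of them contains $a$. Slide $v_a$ along the line of that one, or in a generic direction if there is none. This moves the vertex on $\{0,2p\}$ and fixes the other two, a contradiction.
\proofend

\paragraph{Proof of Theorem \ref{thm:degree}.}
The formula $Tv_0=(v_a\times v_{a+p})\times(v_b\times v_{b+q})$ has degree $4$. Suppose that its $t$-th iterate is a triple $(F_0,F_1,F_2)$ with no common factor, so that the common zero set $Y$ of the $F_i$ has codimension at least $2$. A common factor of the $F_i\circ T$ would define a hypersurface which $T$ maps into $Y$. This is impossible by Lemma~\ref{lem:stress}, and the theorem follows by induction on $t$.
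\proofend


\section{Skew pentagram maps in higher dimensions}

\subsection{Definition and main results}

\begin{definition}
{\rm
A {\it twisted $n$-gon} in $\PP^d$, $d\ge2$, is a sequence $(v_k)_{k\in\Z}$ with $v_{k+n}=\mu v_k$ for some $\mu\in PGL_{d+1}$, its {\it monodromy}. Generic twisted $n$-gons modulo projective transformations form a variety ${\mathcal P}_n$ of dimension $nd$.

For a finite set $A\subset\Z$ let $\langle v_{k+A}\rangle$ be the span of the vertices $v_{k+a}$, $a\in A$. Take sets $A_1,\dots,A_r$ with $|A_i|\le d$ and $\sum_i(d+1-|A_i|)=d$, whose spans are transversal for a generic polygon. The corresponding {\it skew pentagram map} is
$$
Tv_k=\langle v_{k+A_1}\rangle\cap\dots\cap\langle v_{k+A_r}\rangle .
$$
}
\end{definition}

Such a map preserves the monodromy. Hence the rational class functions of $\mu$, of which $d$ are independent, are first integrals on ${\mathcal P}_n$.

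\begin{definition}
{\rm
The map $T$ is {\it totally non-integrable} if, for every sufficiently large prime $n$, each rational function on ${\mathcal P}_n$ invariant under some iterate of $T$ is a class function of the monodromy.
}
\end{definition}

Liouville integrability, for any Poisson structure, requires at least $nd/2$ independent integrals. A totally non-integrable map has only $d$ rational ones.

\begin{theorem}\label{thm:two}
Let $A,B\subset\Z$ be disjoint sets with $|A|,|B|\ge2$ and $|A|+|B|=d+2$, and let $Tv_k=\langle v_{k+A}\rangle\cap\langle v_{k+B}\rangle$. Unless $A$ and $B$ are arithmetic progressions with the same difference, $T$ is totally non-integrable.
\end{theorem}

In the excluded case $T$ is a bi-diagonal map. By \cite{IK} it is then of type $T_{I,J}$, and it has a Lax representation with spectral parameter and an invariant Poisson structure in which the spectral invariants commute. So Theorem~\ref{thm:two} classifies the integrable maps with two diagonals. For example, a map of \cite{Beffa} which intersects the line $(v_{k-1},v_{k+1})$ with a hyperplane spanned by other vertices is totally non-integrable unless that hyperplane is short-diagonal, although its continuous limit may be a KdV flow.

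\begin{theorem}\label{thm:most}
Fix $d\ge2$. For a $(d\times d)$-matrix with entries in $\{1,\dots,L\}$, let $A_1,\dots,A_d$ be its rows. The proportion of matrices which define a totally non-integrable skew pentagram map tends to $1$ as $L\to\infty$.
\end{theorem}

Both theorems are proved in Section~\ref{sec:verify}.

\subsection{Homogeneous polygons and their multipliers}

We multiply vectors of $\C^{d+1}$ componentwise. The standard basis is $e_0,\dots,e_d$, and ${\bf 1}=(1,\dots,1)$.

\begin{definition}
{\rm
For $x=(x_0,\dots,x_d)\in(\C^*)^{d+1}$, the {\it homogeneous polygon} is $v_k=x^k$. Let $U_i\subset\C^{d+1}$ be the span of the vectors $x^a$, $a\in A_i$. The point $x$ is {\it admissible} if $\dim U_i=|A_i|$ for all $i$ and $\bigcap U_i$ is a line. We denote a generator of this line by $g=(g_0,\dots,g_d)$, and locally choose it to be regular in $x$.
}
\end{definition}

At an admissible point $Tv_k=gx^k$. If all $g_j\ne0$, the homogeneous polygon is therefore a fixed point of $T$ in ${\mathcal P}_n$ for every $n$, with monodromy ${\rm diag}(x^n)$.

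To linearize $T$, write $g=D_i(x)$, where $D_i$ is a Laurent polynomial with exponents in $A_i$. A perturbation $v_k=x^k({\bf 1}+\eps z^k\alpha)$, $z\in\C^*$, gives $Tv_k=x^k(g+\eps z^k\beta)+O(\eps^2)$, where
\begin{equation}\label{eq:lin}
\beta\equiv D_i(zx)\,\alpha\pmod{U_i},\qquad i=1,\dots,r.
\end{equation}
By transversality, these equations define a linear map
$$
N(x,z):\C^{d+1}/\C{\bf 1}\to\C^{d+1}/\C g,\qquad \alpha\mapsto\beta .
$$
The map $G(x):=N(x,1)$ is multiplication by $g$. If all $g_j\ne0$, put $M(x,z)=G^{-1}N$. Consider the classes of twisted $n$-gons with the same monodromy as the homogeneous one, for generic $x$. The mode $z=1$ consists of projective transformations, so the multipliers of our fixed point on this level set are the eigenvalues of the matrices
\begin{equation}\label{eq:modes}
M(x,\zeta),\qquad \zeta^n=1,\ \zeta\ne1 .
\end{equation}

Where $g_d\ne0$ we use $e_0,\dots,e_{d-1}$ as a basis of both quotients. Then $G={\rm diag}(g_0,\dots,g_{d-1})$, and we define the {\it spectral function}
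$$
R(x,z,\lambda)=\det\big(N(x,z)-\lambda G(x)\big).
$$
It is proportional to the characteristic polynomial of $M$, and it remains regular when some of $g_0,\dots,g_{d-1}$ vanish.

\subsection{A non-integrability criterion}

A permutation of the $x_j$ is induced by a projective transformation. Hence the characteristic polynomial of $M(x,z)$ has coefficients in the field $\mathcal K$ of symmetric rational functions of $x$. Consider two conditions on $T$:
\begin{itemize}
\item[(Z)] At some admissible point one has $g_0=0$, $g_1\cdots g_d\ne0$, and $\partial g_0/\partial x_0\ne0$.
\item[(I)] For all but finitely many $z$, the characteristic polynomial of $M(x,z)$ is irreducible over $\mathcal K$.
\end{itemize}

\begin{theorem}\label{thm:criterion}
A skew pentagram map satisfying {\rm (Z)} and {\rm (I)} is totally non-integrable.
\end{theorem}

\begin{remark}
{\rm
It is condition (Z) that separates the two cases. The classical map $(v_0,v_2)\cap(v_1,v_3)$ has $g_0=x_0(x_0+x_1)(x_0+x_2)$, and the coordinates of $g$ never vanish one at a time. The skew map $(v_0,v_3)\cap(v_1,v_2)$ has $g_0=x_0(x_0^2-x_1x_2)$, and (Z) holds.
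}
\end{remark}

The idea is that (Z) lets us make one multiplier vanish while all the others stay nonzero. We use the theorem of Ihara, Serre and Tate \cite{Lang}: all but finitely many torsion points of an algebraic curve in $(\C^*)^2$ lie on finitely many curves $z^aw^b=c$, where $(a,b)\ne(0,0)$ and $c$ is a root of unity.

\begin{lemma}\label{lem:one}
Assume {\rm (Z)}. Let $n$ be a sufficiently large prime and let $\zeta\ne1$ be an $n$-th root of unity. Then there is an admissible point $x$ with all $g_j\ne0$ such that $0$ is a simple eigenvalue of $M(x,\zeta)$, while $M(x,\zeta')$ is invertible for every other $n$-th root of unity $\zeta'$.
\end{lemma}

\proof
Let $x^*$ be the point given by (Z). We vary only its coordinate $x_0$. Differentiating $g=D_i(x)$ in $x_0$, and \eqref{eq:lin} in $z$, gives
$$
x_0\frac{\partial g}{\partial x_0}\equiv x_0D_i'(x_0)\,e_0\equiv\frac{\partial N}{\partial z}(x,1)\,e_0\pmod{U_i}
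$$
for all $i$. So the outer terms agree modulo $g$. Since $g_0(x^*)=0$, the entry $N_{00}$ has $z$-derivative $\kappa:=x_0\,\partial g_0/\partial x_0\ne0$ at $(x^*,1)$. As $N(x,1)=G(x)$ is diagonal, we obtain
\begin{equation}\label{eq:expansion}
R=g_1\cdots g_{d-1}\,(1-\lambda)^{d-1}\big((1-\lambda)g_0+\kappa(z-1)\big)+\dots,
\end{equation}
where the dots are of second order in $x_0-x_0^*$ and $z-1$.

Put $\Delta(x_0,z)=R|_{\lambda=0}$. By \eqref{eq:expansion}, near $(x_0^*,1)$ the curve $\Delta=0$ is the graph of an injective holomorphic function $x_0=\xi(z)$. Along this graph both $g_0$ and $\partial_\lambda R|_{\lambda=0}$ have simple zeros at $z=1$. So for $z\ne1$ close to $1$ the matrix $M$ is defined there, and $0$ is a simple eigenvalue.

The pairs $(z,w)$ with $\Delta(\xi(z),w)=0$ lie on an algebraic curve. Indeed, take the irreducible factor of $\Delta(x_0,z)$ which defines the graph, and form its resultant in $x_0$ with the numerator of $\Delta(x_0,w)$. This resultant is nonzero, since the factor involves $z$. Let $z^aw^b=c$ range over the finitely many curves provided by the theorem above. Let $K$ be a positive common multiple of the nonzero exponents $b$, and put $\zeta=e^{2\pi iK/n}$.

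Suppose that $\Delta(\xi(\zeta),\zeta')=0$ with $\zeta'^{\,n}=1$. For large prime $n$ we get $\zeta^a\zeta'^{\,b}=c$ for one of our curves. Then $c^n=1$, so $c=1$, and hence $b\ne0$. Therefore $\zeta'=e^{-2\pi iKa/(bn)}$, which is close to $1$. Since $\xi$ is injective, $\zeta'=\zeta$.

This proves the lemma for one primitive $n$-th root of unity. The map $T$ is defined over $\Q$, so automorphisms of $\C$ carry the conclusion to all the others.
\proofend

\begin{proposition}\label{prop:indep}
Assume {\rm (Z)} and {\rm (I)}, and let $n$ be a sufficiently large prime. For $x$ outside a countable union of hypersurfaces, the $d(n-1)$ eigenvalues of the matrices \eqref{eq:modes} are multiplicatively independent.
\end{proposition}

\proof
Regard the eigenvalues $\lambda_{\zeta,1},\dots,\lambda_{\zeta,d}$ of $M(x,\zeta)$ as elements of the algebraic closure $\overline{\mathcal K}\supset\C(x)$. They are nonzero by (I). Fix $\zeta$. Take the valuation of $\C(x)$ given by the order of vanishing at the point of Lemma~\ref{lem:one}, and extend it to $\overline{\mathcal K}$. Exactly one eigenvalue of $M(x,\zeta)$ has positive valuation. All other eigenvalues of the matrices \eqref{eq:modes} have valuation zero.

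The automorphisms of $\overline{\mathcal K}$ over $\mathcal K$ permute the eigenvalues of each matrix, and by (I) they do so transitively. Thus for every $\lambda_{\zeta,i}$ there is a valuation which is positive on it and zero on all the others. So no nontrivial monomial in the $\lambda_{\zeta,i}$ is identically $1$. Each of these countably many monomials can equal $1$ only over a hypersurface.
\proofend

The last step is Poincar\'e's classical non-resonance argument, applied to meromorphic functions. Compare \cite{ABR} for its use in algebraic dynamics.

\paragraph{Proof of Theorem \ref{thm:criterion}.}
Let $F$ be a rational integral of $T^t$. View it as a projectively invariant function of $(\mu,v_0,\dots,v_{n-1})$. Choose $x$ as in Proposition~\ref{prop:indep}, and such that $F$ can be restricted to $\mu={\rm diag}(x^n)$. Use diagonal transformations to normalize $v_0={\bf 1}$. Then $T^t$ becomes a rational self-map $\Phi$ of $(\PP^d)^{n-1}$ which fixes the homogeneous polygon. The eigenvalues of its differential $d\Phi$ there are multiplicatively independent. Hence the powers of $d\Phi$ are Zariski dense in the group of invertible matrices diagonal in its eigenbasis, and every rational function invariant under $d\Phi$ is constant.

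For a nonzero meromorphic germ $f/h$ at the fixed point, let $(f/h)^\circ$ be the ratio of the lowest homogeneous terms of $f$ and $h$. If the germ is invariant under $\Phi$, then $(f/h)^\circ$ is invariant under $d\Phi$, so it is a constant $c$. If the invariant germ $f/h-c$ were nonzero, then $(f/h-c)^\circ$ would have positive degree, which is impossible. So every invariant germ is constant.

Thus $F$ does not depend on the vertices for a Zariski dense set of monodromies. It is therefore a function of $\mu$ alone, and it is invariant under conjugation.
\proofend

\subsection{Irreducibility of the spectral function}

Condition (I) can be checked on a single polygon inscribed in a rational normal curve.

\begin{lemma}\label{lem:irr}
Suppose that for some $z$ the point $x=(1,z,\dots,z^d)$ is admissible, $g_d\ne0$ there, and $(g_1:g_0),\dots,(g_d:g_{d-1})$ are $d$ distinct points of $\PP^1$. Then {\rm (I)} holds.
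\end{lemma}

\proof
The hypothesis is Zariski open in $z$. Fix any $z$ satisfying it, and let $\mathcal O$ be the local ring of the point $(1,z,\dots,z^d)$. This point lies on the hypersurfaces $H_j=\{x_{j+1}=zx_j\}$, $0\le j<d$. On $H_j$ we have $D_i(zx_j)=g_{j+1}$ for all $i$, so \eqref{eq:lin} gives $Ne_j=g_{j+1}e_j$. Regard $R$ as a binary form of degree $d$ in $\lambda$. It then has the root $(g_{j+1}:g_j)$ along $H_j$. At our point it equals $\prod_j(g_{j+1}-\lambda g_j)$, which is nonzero.

Factor the characteristic polynomial over $\mathcal K$. By Gauss's lemma, the factors can be rescaled to binary forms over $\mathcal O$ whose product is $R$. None of them is the zero form at our point. One of them, say $R_0$, has the root $(g_1:g_0)$ along $H_0$. A permutation of the coordinates taking $H_0$ to $H_j$ takes $(g_1:g_0)$ to $(g_{j+1}:g_j)$ and preserves $R_0$ up to a scalar. Hence $R_0$ has the root $(g_{j+1}:g_j)$ along $H_j$ for every $j$. At our point it has $d$ distinct roots, so its degree is $d$.
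\proofend


\section{Proofs of non-integrability}\label{sec:verify}

\subsection{Maps defined by two diagonals}

Let $A,B$ be disjoint, with $|A|,|B|\ge2$ and $|A|+|B|=d+2$. Let $V$ be the space of Laurent polynomials in $y$ with exponents in $A\cup B$. We split $D\in V$ as $D_A+D_B$ according to the exponents. If the elements of $V$ vanishing at $x_0,\dots,x_d$ form a line $\C D$, with $D_A,D_B\ne0$, then $x$ is admissible and
$$
g=D_A(x)=-D_B(x).
$$
Theorem~\ref{thm:two} follows from Theorem~\ref{thm:criterion} and the next two propositions.

\begin{proposition}
Condition {\rm (Z)} holds unless $A$ and $B$ are arithmetic progressions with the same difference.
\end{proposition}

\proof
Let $m$ be the greatest common divisor of all differences within $A$ and within $B$. Put
$$
V_0=\{E\in V:\ E_A(1)=E_B(1)=0\}.
$$
This space has dimension $d$, and the common zeros of its elements in $\C^*$ are the $m$-th roots of unity. Take a generic $D\in V_0$ and write $D=(y^m-1)F$. All coefficients of $D$ in $A\cup B$ are nonzero. Its roots in $\C^*$ are simple: at the base points this holds for the binomials $y^{a'}-y^a$ with distinct $a,a'\in A$, and elsewhere it follows from Bertini's theorem. Since $D_A$ and $D_B$ are chosen independently, their only common roots in $\C^*$ are the $m$-th roots of unity. So $D_A$ does not vanish at any root of $F$. Finally $yD'\notin V_0$, so the space $V_1=V_0+\C\,yD'$ has dimension $d+1$.

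{\it Step 1: if $E\in V_1$ vanishes at all roots of $F$, then $E\in\C D$.} We have $E=hF$, where $h$ is a polynomial of degree at most $m$. Write $E=E_0+c\,yD'$ with $E_0\in V_0$. For $\eta^m=1$ we get $E(\eta)=c\,\eta D'(\eta)=cmF(\eta)$, so $h(\eta)=cm$. Hence $E\equiv cmF$ modulo $\C D$. If $c\ne0$, then
\begin{equation}\label{eq:AP}
mF-yD'\in V_0 .
\end{equation}
This condition is linear in $D$. If it holds for generic $D\in V_0$, it holds for $D=y^{a'}-y^a$ with $a=\min A$ and $a'=\max A$. In that case $F=y^a+y^{a+m}+\dots+y^{a'-m}$. By \eqref{eq:AP}, all these exponents lie in $A\cup B$, and the number of them lying in $B$ is zero. So $A$ is a progression with difference $m$. The same holds for $B$, contrary to the hypothesis. Thus $c=0$.

{\it Step 2: choice of the point.} By Step 1 there are roots $x_1,\dots,x_d$ of $F$ which impose independent conditions on the $d$-dimensional space $V_1/\C D$. Put $x_0=1$. We claim that, after a small change of $D$ if necessary, $x_0,\dots,x_d$ impose independent conditions on $V$.

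As $[D]$ varies in an open subset of $\PP(V_0)$, the chosen roots vary analytically and determine $[D]$. So the points $(\tau,\tau x_1,\dots,\tau x_d)$, $\tau\in\C^*$, form a $d$-dimensional family in $(\C^*)^{d+1}$. If the claim fails, they fill an open piece of a hypersurface on which the conditions are dependent. Some $d$ of the coordinates are algebraically independent on this hypersurface.

Now $V$ maps $\C^*$ to a nondegenerate curve in $\PP^{d+1}$. By the general position theorem \cite[Ch.~III, \S1]{ACGH}, the span of $d$ general points of such a curve contains no other point of it. So the remaining coordinate has the same image as one of those $d$. This means that for some $i\ne j$ we have $(x_i/x_j)^{s-s'}=1$ for all $s,s'\in A\cup B$. For $i,j\ge1$ this contradicts the choice of the roots. For $j=0$ it gives $x_i^m=1$, which contradicts the simplicity of the roots of $D$. This proves the claim.

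Thus $x$ is admissible, $g_0=D_A(1)=0$, and $g_j=D_A(x_j)\ne0$ for $j\ge1$.

{\it Step 3: the derivative.} Vary $x_0$ with $x_1,\dots,x_d$ fixed, and let $\dot D\in V$ be the derivative of the polynomial which vanishes at all these points. Then $\dot D$ vanishes at $x_1,\dots,x_d$, and
$$
\frac{\partial g_0}{\partial x_0}=\dot D_A(1)+D_A'(1)=-\dot D_B(1)-D_B'(1).
$$
If this number is zero, then $\dot D+yD'\in V_0$. So $\dot D\in V_1$, and the choice of the roots gives $\dot D\in\C D$. But then $yD'\in V_0$, which is false.
\proofend

\begin{proposition}
Condition {\rm (I)} holds for all $A$ and $B$.
\end{proposition}

\proof
First suppose that one of the sets has two elements. After a shift of indices, $A=\{0,p\}$. At $x=(1,z,\dots,z^d)$, with $z$ generic, the vectors $x^s$, $s\in A\cup B$, are $d+2$ distinct points of a rational normal curve. Their only linear relation has the coefficients $\prod_{s'\ne s}(z^s-z^{s'})^{-1}$. So $x$ is admissible, and we may take
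$$
g_j=\rho(z)-z^{pj},\qquad \rho(z)=\prod_{b\in B}\frac{z^p-z^b}{1-z^b}.
$$
The identity $\rho(1/z)=z^{-pd}\rho(z)$ shows that $\rho\ne z^{pd}$, so $g_d\ne0$. The points $(g_{j+1}:g_j)$ are the values of the M\"obius transformation $u\mapsto(\rho-z^pu:\rho-u)$ at the distinct points $u=z^{pj}$. Hence Lemma~\ref{lem:irr} applies.

Now let $|A|,|B|\ge3$, so that $d\ge4$, and use induction on $d$. Let $s_-$ and $s_+$ be the extreme elements of $A\cup B$. Let $b$ be the minimum of whichever of $A,B$ does not contain $s_-$, and let $c$ be the maximum of whichever does not contain $s_+$. Note that $b\ne c$. Write the vertices as
$$
v_k=(\eps^ku_k,\ w_k,\ \delta^{-k}\tilde u_k),\qquad w_k\in\C^{d-1}.
$$
The coefficients $D_s$ of the relation among the $v_{k+s}$, $s\in A\cup B$, satisfy
$$
\sum D_s\,\eps^{s-s_-}u_{k+s}=0,\qquad \sum D_s\,w_{k+s}=0,\qquad \sum D_s\,\delta^{s_+-s}\tilde u_{k+s}=0 .
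$$
We work near a homogeneous polygon, with $x_0=\eps$, $x_d=1/\delta$, $u_k=\tilde u_k=1$, and generic $x_1,\dots,x_{d-1}$. The system has full rank even at $\eps=\delta=0$. There $D_{s_-}=D_{s_+}=0$, and the other coefficients are generic. Compute the first and the last coordinate of $Tv_k$ from the sets containing $b$ and $c$, respectively, and divide them by $\eps^{k+b}$ and $\delta^{-k-c}$. The map $T$ then becomes regular at $\eps=\delta=0$, and all coordinates of the image are nonzero. So $M(x,z)$ is regular at $\eps=\delta=0$.

On the divisor $\eps=0$ we have $D_{s_-}=0$. The coordinates $(w,\tilde u)$ evolve by the map in $\PP^{d-1}$ obtained by deleting $s_-$, while the new $u_k$ equals $\pm D_bu_{k+b}$. Hence $M$ is block triangular there, with characteristic polynomial $(\lambda-z^b)\chi_-$. By induction $\chi_-$ is irreducible over the symmetric functions of $x_1,\dots,x_d$ for all but finitely many $z$. On $\delta=0$ we similarly get $(\lambda-z^c)\chi_+$ with $\chi_+$ irreducible. Both $\chi_\pm$ have degree $d-1\ge3$.

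Suppose that the characteristic polynomial is reducible over $\mathcal K$ for such a $z$. The coefficients of its monic factors are regular at $\eps=\delta=0$, since regular local rings are integrally closed. Their restrictions to either divisor are symmetric in the remaining variables. So there are exactly two factors, of degrees $1$ and $d-1$. The linear one restricts to $\lambda-z^b$ on one divisor and to $\lambda-z^c$ on the other. Thus $z^b=z^c$, which leaves only finitely many $z$.
\proofend

\subsection{Maps defined by $d$ hyperplanes}

\paragraph{Proof of Theorem \ref{thm:most}.}
List the entries of the matrix as a vector ${\bf p}\in\Z^{d^2}$. Consider $d^2$ vectors in $\C^{d+1}$, divided into $d$ groups of $d$, and let $u_j\in\C^{d^2}$ list their $j$-th coordinates. The intersection of the $d$ hyperplanes spanned by the groups is given by a polynomial map $\Gamma(u_0,\dots,u_d)\in\C^{d+1}$. Then $g(x)=\Gamma(x_0^{\bf p},\dots,x_d^{\bf p})$, and $x$ is admissible exactly when this vector is nonzero.

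Let $\mathbb T\subset\C^{d^2}$ be the unit torus. By Weyl's criterion, for fixed $\delta>0$ the circle $\{y^{\bf p}:|y|=1\}$ is $\delta$-dense in $\mathbb T$ unless $\bf p$ lies in one of finitely many hyperplanes. The proportion of such $\bf p$ tends to zero.

{\it Condition {\rm (I)}.} A generic hyperplane is spanned by $d$ points of the rational normal curve. So for generic $\tau\in\C^{d^2}$ the vector $g=\Gamma({\bf 1},\tau,\dots,\tau^d)$ has nonzero coordinates and distinct ratios $g_{j+1}/g_j$. Since $\mathbb T$ is Zariski dense, this holds on a nonempty open subset of $\mathbb T$. For small $\delta$ this subset contains a point $z^{\bf p}$, and Lemma~\ref{lem:irr} applies.

{\it Condition {\rm (Z)}.} We first construct a point $u^*\in\mathbb T^{d+1}$. Take generic $w,w'\in\C^d$ with coordinates of modulus $1$, and distinct numbers $\theta_1,\dots,\theta_d$ of modulus $1$. Let the $\ell$-th group consist of $(\theta_\ell,w)$, $(\theta_\ell,w')$, and $d-2$ generic vectors with coordinates of modulus $1$. All $d$ hyperplanes contain $g^*=(0,w-w')$. Modulo $g^*$ they are generic hyperplanes through $d$ distinct points of $\PP^{d-1}$, one through each point, so they are independent. Hence $\Gamma_0(u^*)=0$, and the other coordinates of $\Gamma(u^*)$ are nonzero.

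Adding $\eps e_0$ to the first vector of each group moves the intersection to $g^*+\eps e_0$. So the differential of $\Gamma_0$ in the variables $u_0$ is nonzero at $u^*$, and
$$
\Lambda({\bf q})=\frac{d}{d\tau}\Big|_{\tau=0}\Gamma_0(e^{\tau{\bf q}}u_0^*,u_1^*,\dots,u_d^*)
$$
is a nonzero linear form.

Fix $\eta>0$, and suppose that $|\Lambda({\bf p}/L)|\ge\eta$ and that the circle is $\delta$-dense. Choose $x_j$ of modulus $1$ with $x_j^{\bf p}$ within $\delta$ of $u_j^*$. As $\delta\to0$, the difference between the functions
$$
\tau\mapsto g_0(e^{\tau/L}x_0,x_1,\dots,x_d)\quad\text{and}\quad
\tau\mapsto\Gamma_0(e^{\tau{\bf p}/L}u_0^*,u_1^*,\dots,u_d^*)
$$
tends to zero on the unit disc, uniformly in $\bf p$ and $L$. The second function belongs to a compact family of functions with a simple zero at $\tau=0$. By Hurwitz's theorem, if $\delta$ is small in terms of $\eta$, the first function has a simple zero so close to $0$ that $g_1,\dots,g_d$ do not vanish there. This is (Z).

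The upper density of the vectors $\bf p$ with $|\Lambda({\bf p}/L)|<\eta$ tends to zero with $\eta$. Theorem~\ref{thm:criterion} completes the proof.
\proofend

A positive answer to the following question would give the conjecture of \cite{KSn} for all skew maps.

\begin{problem}
Does every skew pentagram map which is not of type $T_{I,J}$ satisfy {\rm (Z)} and {\rm (I)}?
\end{problem}


\begin{thebibliography}{99}

\bibitem{ABR} E.~Amerik, F.~Bogomolov, M.~Rovinsky, {\it Remarks on endomorphisms and rational points}, Compos. Math. {\bf 147} (2011), 1819--1842.

\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths, J.~Harris, {\it Geometry of algebraic curves}, Vol.~I, Springer, 1985.

\bibitem{IK} A.~Izosimov, B.~Khesin, {\it Long-diagonal pentagram maps}, Bull. London Math. Soc. {\bf 55} (2023); arXiv:2203.07578.

\bibitem{KSa} B.~Khesin, F.~Soloviev, {\it The pentagram map in higher dimensions and KdV flows}, arXiv:1205.3744.

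\bibitem{KS} B.~Khesin, F.~Soloviev, {\it Integrability of higher pentagram maps}, Math. Ann. {\bf 357} (2013), 1005--1047.

\bibitem{KSn} B.~Khesin, F.~Soloviev, {\it Non-integrability vs. integrability in pentagram maps}, J. Geom. Phys. {\bf 87} (2015), 275--285.

\bibitem{Lang} S.~Lang, {\it Division points on curves}, Ann. Mat. Pura Appl. {\bf 70} (1965), 229--234.

\bibitem{Beffa} G.~Mar\'\i{} Beffa, {\it On generalizations of the pentagram map: discretizations of AGD flows}, J. Nonlinear Sci. {\bf 23} (2013), 303--334.

\bibitem{OST} V.~Ovsienko, R.~Schwartz, S.~Tabachnikov, {\it The pentagram map: a discrete integrable system}, Comm. Math. Phys. {\bf 299} (2010), 409--446.

\bibitem{Schwartz} R.~Schwartz, {\it The pentagram map}, Experiment. Math. {\bf 1} (1992), 71--81.

\bibitem{FS} F.~Soloviev, {\it Integrability of the pentagram map}, Duke Math. J. {\bf 162} (2013), 2815--2853.

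\bibitem{W} M.~Weinreich, {\it Degree growth of skew pentagram maps}, arXiv:2512.10062.

\end{thebibliography}

\end{document}
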